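# The Markov chain tree theorem by conditioning on all arcs but one

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cesàro limit of the powers of any finite stochastic matrix equals its normalized matrix of maximum spanning forests. We prove this, including the existence of the limit, with one conditional average and one telescoping sum. Reducible and periodic chains need no separate treatment. The proof uses no determinants, no matching of terms between forest sums, and no result from the theory of Markov chains.

## 1. The theorem

Let $P=(p_{ij})$ be a stochastic matrix on $V=\{1,\dots,n\}$. An *arc* is a pair $i\to j$ with $i\ne j$ and $p_{ij}>0$. A *forest* is a set $F$ of arcs with no directed cycle and at most one arc leaving each vertex. The empty set is a forest.

A vertex that no arc of $F$ leaves is a *root*, so $F$ has $n-|F|$ roots. Following the arcs from a vertex $i$ leads to a root, denoted $r_F(i)$. The *weight* of $F$ is
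$$w(F)=\prod_{(i\to j)\in F}p_{ij}.$$

Let $\mathcal M$ be the set of *maximum forests*, those with the most arcs. Put
$$
J_{ij}=\frac{\sum_{F\in\mathcal M:\ r_F(i)=j}w(F)}{\sum_{F\in\mathcal M}w(F)},
\qquad
A_N=\frac1N\sum_{t=0}^{N-1}P^t .
$$

**Theorem.** *For every stochastic matrix $P$, the limit $\lim_{N\to\infty}A_N$ exists and equals $J$.*

This is the main theorem of Agaev and Chebotarev [1, Theorem 7 and its corollary], with the arcs reversed. They take a digraph $\Gamma$ with arc weights $\varepsilon_{ij}$ and Kirchhoff matrix $L$, and a stochastic matrix $P=I-\alpha L$ with $\alpha\neq0$. Thus $p_{ij}=\alpha\varepsilon_{ji}$ for $i\ne j$.

Reversing the arcs turns the out forests of $\Gamma$ into our forests, and "$i$ belongs to the tree diverging from $j$" becomes $r_F(i)=j$. The weights of all maximum forests are multiplied by the same power of $\alpha$, which cancels. Hence their normalized matrix of maximum out forests $\bar J$ is our $J$.

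## 2. Earlier proofs and what is new

For irreducible chains, the theorem amounts to the spanning tree formula for the stationary distribution. That case has a very short double-counting proof due to Ventcel' and Freidlin [12], and other elementary proofs [7, 8, 11]. These arguments do not give the limit when there are several recurrent classes, since then there are no spanning trees.

The general theorem is due to Leighton and Rivest [9]. They gave one proof from graph identities and one from the matrix-tree theorem. Anantharam and Tsoucas [3] gave a probabilistic proof using a tree-valued chain. The shortest proofs of the general theorem known to me follow two routes.

**Through recurrent classes.** The proof of Pitman and Tang [10, §§2–3] is the simplest determinant-free one I know. It has five ingredients:

1. the decomposition into recurrent classes and transient states;
2. the ergodic theorem expressing the limit as an absorption probability times a stationary probability;
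3. the Ventcel'–Freidlin double count, for the stationary probabilities;
4. an arc-exchange bijection and uniqueness of harmonic extensions, for the absorption probabilities;
5. a factorization of the forest weights over the classes.

**Through the resolvent.** The proof in [1] imports the matrix-forest theorem of Chebotarev and Shamis [6]. It obtains the Cesàro limit from the convergence of $P^t$ along residue classes, and then compares it with the Abel limit. The later proof in [5] starts from the all-minors matrix-tree theorem and identifies $J$ as an eigenprojection. The matrix-forest identity can also be obtained from Wilson's algorithm [13, 4], or from a recurrence for forest matrices [2], each of which needs its own proof.

**What is new.** The contribution is the proof in Section 3, which I have not seen in the literature. The theorem and the identity (1) below are both known; (1) is a form of the matrix-forest theorem. The proof simplifies both halves of the resolvent route.

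- Identity (1) is proved by conditioning on all arcs except the one leaving a given vertex. It reduces to the fact that a weighted average is unchanged when one includes extra terms equal to that average.
- Multiplying (1) by $A_N$ gives the existence and the value of the limit together.

None of ingredients 1–5 is needed, and no cited result is used.

Several ideas are borrowed. The random forest with a weight on each root is standard [4], and letting that weight vanish is the limit taken in [1]. Changing the arc at a single vertex is the move behind the counting arguments in [1, Theorem 5] and [10, §2]. These are the closest relatives of our lemma, and conditioning replaces their pairings and case distinctions. The telescoping sum is the usual device from the mean ergodic theorem [14].

## 3. The proof

For $s>0$, choose a forest $F$ at random from all forests, with probability proportional to
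$$w(F)\,s^{\text{number of roots of }F}.$$
Let $K_s$ be the stochastic matrix with entries $\Pr(r_F(i)=j)$. As $s\to0$, all the probability goes to the forests with the fewest roots, in proportion to their weights. These are the maximum forests, so $K_s\to J$.

**Lemma.** *For every $s>0$,*
$$(s+1)K_s=sI+PK_s. \tag{1}$$

*Proof.* Fix $i$ and $j$. Let $G$ be $F$ with the arc leaving $i$ erased, if there is one. Condition on $G$, and put
$$S=\{k: r_G(k)=i\},\qquad h(k)=\Pr\bigl(r_F(k)=j\mid G\bigr).$$

An arc from $i$ into $S$ would close a cycle. So, given $G$, either $i$ stays a root, with relative weight $s$, or $i$ points to some $k\notin S$, with relative weight $p_{ik}$. In the second case $i$ takes the root of $k$. That root is determined by $G$, because the path from $k$ avoids $i$. Hence
$$
\Bigl(s+\sum_{k\notin S}p_{ik}\Bigr)h(i)=s\,\delta_{ij}+\sum_{k\notin S}p_{ik}\,h(k).
$$

Every $k\in S$, including $i$ itself, has the same root in $F$ as $i$. So $p_{ik}h(i)=p_{ik}h(k)$ for $k\in S$. Adding these equalities gives
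$$
(s+1)\,h(i)=s\,\delta_{ij}+\sum_{k\in V}p_{ik}\,h(k).
$$
The coefficients no longer depend on $G$. Averaging over $G$ turns $h(k)$ into $(K_s)_{kj}$ and gives the $(i,j)$ entry of (1). ∎

*Proof of the theorem.* Letting $s\to0$ in (1) gives $PJ=J$, so $A_NJ=J$.

Write (1) as $I=K_s+(I-P)K_s/s$ and multiply on the left by $A_N$. Since $A_N(I-P)=(I-P^N)/N$, subtracting $J=A_NJ$ gives
$$
A_N-J=A_N(K_s-J)+\frac{K_s-P^NK_s}{sN}.
$$
The matrices $A_N$, $K_s$ and $P^NK_s$ are stochastic, so their entries lie in $[0,1]$. Take $s=N^{-1/2}$ and let $N\to\infty$. Then $K_s\to J$ and $sN\to\infty$, so both terms on the right tend to $0$. ∎

## 4. Consequences

Nothing in this section is needed for the theorem. It shows that the same argument also recovers the main algebraic results of [1] and gives the exact error.

Let $m$ be the number of arcs in a maximum forest. Let $\sigma_k$ be the total weight of the forests with $k$ arcs, and let $(Q_k)_{ij}$ be the total weight of those among them with $r_F(i)=j$. Put $\sigma_{-1}=0$ and $Q_{-1}=0$. Then
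$$
J=\frac{Q_m}{\sigma_m},\qquad
K_s=\frac{\sum_{k=0}^m s^{m-k}Q_k}{\sum_{k=0}^m s^{m-k}\sigma_k}. \tag{2}
$$

**Corollary 1.**

(a) $K_s=\bigl(I+(I-P)/s\bigr)^{-1}$, *and this matrix tends to $J$ as $s\to0$.*

(b) $PJ=JP=J^2=J$.

(c) $\operatorname{rank}J=n-m$ *and* $\operatorname{rank}(I-P)=m$.

*Proof.* Part (a) restates (1) and $K_s\to J$.

For (b), we already have $PJ=J$. Let $N\to\infty$ in $A_NJ=J$ and in $A_N(I-P)=(I-P^N)/N$ to get $J^2=J$ and $JP=J$.

For (c), the rank of the idempotent matrix $J$ is its trace. This is the number $n-m$ of roots of a maximum forest. If $Px=x$, then $A_Nx=x$ and so $Jx=x$. Together with $PJ=J$, this shows that the kernel of $I-P$ is the range of $J$. ∎

For any weighted digraph, $P=I-\alpha L$ is stochastic when $\alpha>0$ is small. With $\tau=\alpha/s$, Corollary 1 and (2) therefore give Theorems 1′, 4, 5 and 6 and Proposition 11 of [1]. Parallel arcs are handled by adding their weights.

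**Corollary 2.** *For every $N\ge1$,*
$$
A_N-J=\frac{(I-P^N)\,Q_{m-1}}{N\sigma_m},
\qquad\text{and hence}\qquad
\max_{i,j}\bigl|(A_N-J)_{ij}\bigr|\le\frac{\sigma_{m-1}}{N\sigma_m}.
$$

*Proof.* Substitute (2) into $(I-P)K_s=s(I-K_s)$ and clear the denominator. The resulting polynomial identity holds for all $s>0$. Its coefficient of $s$ is
$$(I-P)Q_{m-1}=\sigma_m I-Q_m=\sigma_m(I-J),$$
which is a case of the recurrence in [2, 5]. Multiplying on the left by $A_N/\sigma_m$ gives the formula.

Both $Q_{m-1}$ and $P^NQ_{m-1}$ are nonnegative with row sums $\sigma_{m-1}$. So each entry of their difference has absolute value at most $\sigma_{m-1}$. ∎

The bound is attained for every $N$ by the two-state chain with $p_{12}=p_{22}=1$. There $m=1$, $\sigma_0=\sigma_1=1$, $J_{11}=0$ and $(A_N)_{11}=1/N$.
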